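\documentclass[a4paper]{article}
\usepackage{amsmath,cite}

\begin{document}

\title{\textbf{The relativistic two-body Deser formula for pionic hydrogen
at next-to-next-to-leading order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation between the strong shift of the $ns$ levels of pionic hydrogen
and the $\pi^-p$ threshold amplitude is derived through order $\alpha^5$, one
order beyond the formula now used to analyse the data. No strong potential is
assumed. The result includes the relativistic recoil, the proton spin and
anomalous magnetic moment, the hadron sizes and the interference of the vacuum
polarization with strong rescattering. The new terms add $2.9$ meV to the
magnitude of the $1s$ shift, and the omitted ones are estimated at $0.2$ meV.
The final PSI data give
$a_{\pi^-p}=85.21(11)\times10^{-3}m_\pi^{-1}$, where the error is experimental.
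\end{abstract}

\section{Introduction}

The X-ray lines of hadronic atoms probe the strong interaction at almost zero
kinetic energy. In pionic hydrogen the strong shift of the ground state is now
known to $0.14\%$ \cite{hennebach} and its width to $3\%$ \cite{hirtl}. Such
data have been converted into scattering lengths by means of scattering theory
\cite{deser,trueman,ericson}, potential models \cite{sigg,kulikov} and
effective field theory \cite{lyub,gasser}.

The best available model-independent relation is the next-to-leading order
formula of Lyubovitskij and Rusetsky \cite{lyub}, with the vacuum polarization
term of Eiras and Soto \cite{eiras},
\begin{equation}\label{nlo}
\epsilon_{1s}=-2\alpha^3\mu^2a_{\pi^-p}
\left[1+2\alpha\mu(1-\ln\alpha)a_{\pi^-p}+0.0048\right],
\end{equation}
where $\mu$ is the reduced mass. It gives
$a_{\pi^-p}=85.25(11)\times10^{-3}m_\pi^{-1}$ \cite{hoferichter}. Recent work
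on other atoms resums the rescattering term but is complete only to the same
order \cite{hammer}. Equation (\ref{nlo}) stops at $\alpha^4$ and has no
relativistic correction, although the electromagnetic levels have been
computed through $\alpha^5$ \cite{schlesser}.

Kulikov and Tutik \cite{kulikov} included the recoil, the proton spin and the
anomalous magnetic moment by solving a relativistic two-body equation
numerically. They had to assume a strong potential, and its unknown range
dominates the error of their value $0.0860(6)m_\pi^{-1}$.

Several ingredients of the next order are known. The non-relativistic Coulomb
problem with a short-range force is solved to all orders \cite{trueman,popov}.
The Klein-Gordon equation with a static contact source was studied in
Ref.~\cite{burgess}. Relativistic corrections to contact operators are
familiar from positronium and quarkonium \cite{khriplovich,melnikov,beneke}.
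The second-order vacuum polarization correction to the wave function at the
origin was found in Ref.~\cite{ivanov}. To our knowledge, three things have
been missing: the relativistic term for a meson and a proton of finite masses
and sizes, the vacuum polarization correction to rescattering, and the matching
of all the terms to one on-shell amplitude.

Here we supply these and obtain the complete $O(\alpha^5)$ formula,
Eq.~(\ref{main}). Section 2 reduces the two-body problem to a Coulomb equation,
and Section 3 defines the threshold amplitude. Section 4 derives the level
shift and tests it in two limiting cases. The vacuum polarization is treated in
Section 5 and the data in Section 6.

We put $\hbar=c=1$. The proton and meson masses are $m_1$ and $m_2$, with
$M=m_1+m_2$, $\mu=m_1m_2/M$ and $\xi=\mu/M$. All hadron masses are physical,
and the electron mass is counted as $m_e=O(\alpha\mu)$. Order symbols ignore
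logarithms, $\gamma$ is Euler's constant, and a weak attraction has a positive
scattering length.

\section{Two-body equation and its Coulomb form}

We work in the non-relativistic effective theory of QCD and QED
\cite{lyub,gasser,pineda} and rely on its standard power counting. An operator
is given the index $k$ if its expectation value in the atom is
$O(\mu\alpha^{2+k})$. Once the short-distance parts of loops are absorbed into
the contact couplings, indices add in perturbation theory. The operators with
$k\le3$ are:
\begin{itemize}
\item $k=1$: the strong contact interaction and the Uehling potential;
\item $k=2$: the Breit terms and the two-loop vacuum polarization potential;
\item $k=3$: the strong range term, and purely electromagnetic terms, namely
the self-energies, the rest of the one- and two-photon exchange and the
three-loop potential.
\end{itemize}
The strong shift is the difference between the full level and the purely
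electromagnetic one, so each contribution to it has a strong vertex. An
electromagnetic operator with $k\ge3$ therefore enters it first at
$O(\alpha^6)$. For $s$ states it suffices to keep
\begin{align}\label{ham}
H={}&\frac{\mathbf p^2}{2\mu}-\frac{\alpha}{r}\,[1+\chi(r)]
-\frac{(1-3\xi)\mathbf p^4}{8\mu^3}
-\frac{\alpha}{2m_1m_2}\,p^i\,\frac{\delta^{ij}+n^in^j}{r}\,p^j\nonumber\\
&+4\pi\alpha\lambda\,\delta(\mathbf r)+H_{\rm str},\qquad
\lambda=\frac1{8m_1^2}+\frac{r_p^2+r_\pi^2}{6}.
\end{align}
Here $\mathbf n=\mathbf r/r$, and $\chi$ describes the vacuum polarization
through two loops. The Sachs radius $r_p$ contains the anomalous magnetic
moment $k_1$, since $r_p^2=r_{\rm Dirac}^2+3k_1/(2m_1^2)$.

The contact terms amount to a boundary condition on the radial function $u$ at
a distance of hadronic size. This condition can be expanded in $\alpha$. It is
complex and depends on the total energy $E$, because the $\pi^0n$ and
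$\gamma n$ channels are open. Nothing else about it will be needed.

Let $W=E-M$, $Q=2\mu(W+\alpha/r)$ and $\mathcal D=d^2/dr^2+Q$. Products of
$\chi$ with the Breit terms have $k\ge3$, so we may omit $\chi$ now and restore
it at the end. Outside the boundary, Eq.~(\ref{ham}) gives
\begin{equation}\label{radial}
\mathcal Du=-\frac{1-3\xi}{4\mu^2}\,u''''
+\frac{2\alpha}{M}\left(\frac{u''}{r}-\frac{u'}{r^2}+\frac{u}{r^3}\right).
\end{equation}
On the right we may use $u''=-Qu$, which implies
\begin{equation}\label{ident}
u''''=Q^2u-\mathcal D(Qu),\qquad
\frac{u}{r^3}-\frac{u'}{r^2}=\frac12\,\mathcal D\Big(\frac ur\Big),\qquad
\mathcal Du'=\frac{2\alpha\mu}{r^2}\,u .
\end{equation}
As is customary in bound-state QED, we remove the terms of the form
$\mathcal D(\dots)$ by redefining the wave function. The choice
\begin{equation}\label{transf}
v=u-\frac{1-3\xi}{4\mu^2}\,Qu-\frac{\alpha}{Mr}\,u
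+\frac{(1+\xi)\alpha}{2\mu}\,u'
\end{equation}
yields, to first order in the Breit terms,
\[
\mathcal Dv+\left[\frac{1-3\xi}{4\mu^2}\,Q^2+\frac{2\alpha Q}{Mr}
-\frac{(1+\xi)\alpha^2}{r^2}\right]v=0 .
\]
The $1/r^2$ terms in the bracket cancel, and we are left with
\begin{equation}\label{coul}
v''+\left[p^2+\frac{2\beta}{r}\,(1+\chi)\right]v=0,
\end{equation}
\begin{equation}\label{kin}
p^2=2\mu W+(1-3\xi)W^2,\qquad \beta=\alpha\,[\mu+(1-\xi)W].
\end{equation}
To this order $p$ is the center-of-mass momentum, and $\beta/\alpha$ is the
Todorov energy $(E^2-m_1^2-m_2^2)/(2E)$ \cite{todorov}.

The model of Ref.~\cite{kulikov} is a special case. Outside the hadrons, its
semirelativistic $s$-wave equation is Eq.~(\ref{coul}) with $\alpha^2/r^2$
added in the bracket. By the last identity in Eq.~(\ref{ident}), this term is
removed by $v=u+\alpha u'/(2\mu)$.

\section{Threshold amplitude}

We represent the Uehling potential as a sum of Yukawa potentials,
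\begin{equation}\label{rho}
\chi^{(1)}(r)=\int d\rho\,e^{-mr},\qquad
d\rho=\frac\alpha\pi\,\frac{\tau^2(1-\tau^2/3)}{1-\tau^2}\,d\tau,\qquad
m=\frac{2m_e}{\sqrt{1-\tau^2}},
\end{equation}
with $0<\tau<1$, and introduce
\begin{equation}\label{omega}
\Omega(p)=\frac12\int d\rho\,\ln\Big(1+\frac{4p^2}{m^2}\Big)
\simeq\frac{\alpha}{3\pi}
\left[\Big(\ln\frac{2p}{m_e}-\frac56\Big)^2+\frac{31}{36}\right].
\end{equation}
The second form holds for $p\gg m_e$. By the Mellin representation of the
logarithm, it is the residue at $s=0$ of the product of
$\pi(2p)^s/[2s\sin(\pi s/2)]$ and
\begin{align*}
\int\frac{d\rho}{m^s}
&=\frac{\alpha}{2\pi(2m_e)^s}\,\frac{2+s}{3+s}\,
\frac{\Gamma(3/2)\Gamma(s/2)}{\Gamma(3/2+s/2)}\\
&=\frac{2\alpha\,e^{-5s/6}}{3\pi s\,m_e^s}
\left[1+\Big(\frac{31}{72}-\frac{\pi^2}{24}\Big)s^2+O(s^3)\right].
\end{align*}

Continue a solution of Eq.~(\ref{coul}) to the origin and put
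\begin{equation}\label{B}
B[v]=\lim_{r\to0}\left[\frac{v'}{v}+2\beta(\ln2\mu r+\gamma)
-2\beta\int_r^\infty\frac{\chi(r')}{r'}\,dr'\right]+2\beta\,\Omega(\mu).
\end{equation}
The limit exists when $v(0)\ne0$, because the derivative of the bracket,
$-p^2-(v'/v)^2$, is only logarithmically singular. The boundary condition takes
the form $B[v]=1/a(E)$. Without the strong interaction it is
$B[v]=1/a_{\rm em}(E)$, with $a_{\rm em}=O(\alpha)$. We define
\begin{equation}
\mathcal A(E)=a(E)-a_{\rm em}(E)
\end{equation}
and now show that $\mathcal A(M)$ is an on-shell quantity.

Let $p=i\kappa$ and $\nu=\beta/\kappa$, and let $g$ be the decaying solution
with $g(0)=1$. For $\chi=0$ it is the Whittaker function
$g_0=\Gamma(1-\nu)W_{\nu,1/2}(2\kappa r)$, and at small $r$
\[
g_0'/g_0=-\kappa-2\beta\,[\ln2\kappa r+\psi(1-\nu)+2\gamma]+o(1).
\]
A term $\delta U$ added to the bracket of Eq.~(\ref{coul}) changes $g'/g$ by
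$g^{-2}\int_r^\infty\delta U\,g^2dr'$. Hence, to first order in $\chi^{(1)}$,
\begin{equation}\label{Bg}
\frac{B[g]}{2\beta}=-\frac1{2\nu}-\psi(1-\nu)-\gamma-\ln\frac\kappa\mu
+\Omega(\mu)+\int d\rho\,J,
\end{equation}
\begin{equation}\label{J}
J=\int_0^\infty\frac{dr}{r}\,e^{-mr}\,(g_0^2-1).
\end{equation}

Above threshold, $\kappa=-ip$ and $g\propto G+iF$. Here $F$ and $G$ are the
regular and irregular solutions of unit amplitude, with $F\simeq Cpr$ and
$G\simeq1/C$ at the origin. Thus $C^2$ is the Gamow factor corrected for the
vacuum polarization, as in Heller's treatment of $pp$ scattering
\cite{heller}. For $v=F\cos\delta+G\sin\delta$, the Wronskian $F'G-FG'=p$ gives
\begin{equation}\label{ere}
C^2p\cot\delta=1/a-\mathrm{Re}\,B[g].
\end{equation}
We expand in $\alpha$ at fixed $p\gg m_e$. In Eq.~(\ref{J}) we may then set
$g_0=e^{ipr}$, so that $J=-\ln(1-2ip/m)$. Also
$\mathrm{Re}\,\psi(1-\nu)+\gamma=O(\alpha^2)$, since $\nu$ is imaginary.
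Therefore
\[
\mathrm{Re}\,B[g]=-2\beta\Lambda+O(\alpha^3),\qquad
\Lambda=\ln(p/\mu)+\Omega(p)-\Omega(\mu).
\]
By Eq.~(\ref{omega}), $\Lambda$ is a polynomial in $\ln(p/\mu)$ without a
constant term.

Equation (\ref{ere}) also relates the purely electromagnetic phase
$\delta_{\rm em}$ to $a_{\rm em}$. The transformation (\ref{transf}) adds the
same amount to $\delta$ and $\delta_{\rm em}$. So do, at our accuracy, the
electromagnetic operators with $k=3$. Consequently $\delta-\delta_{\rm em}$ is
the physical nuclear phase shift. The subtraction formula for the tangent gives
\begin{equation}\label{K}
\frac{\tan(\delta-\delta_{\rm em})}{C^2p}
=\mathcal A-2\alpha\mu\Lambda\,\mathcal A(\mathcal A+2a_{\rm em})
+4\alpha^2\mu^2\Lambda^2\mathcal A^3+\dots,
\end{equation}
where the omitted terms are $O(\alpha^3)$ or carry a positive power of $p$.
The denominator of that formula contributes only to such terms, because
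$C^4p^2a_{\rm em}=O(\alpha p^2,\alpha^2p,\alpha^3)$.

Thus, through $O(\alpha^2)$, $\mathcal A(M)$ is the constant term of the
left-hand side of Eq.~(\ref{K}) when it is expanded in $p$ and $\ln(p/\mu)$.
We set
\begin{equation}\label{def}
a_{\pi^-p}=\mathrm{Re}\,\mathcal A(M).
\end{equation}
Short-distance electromagnetic effects that are not included in the
electromagnetic reference levels are counted in $\mathcal A$.

This extends the definition of Refs.~\cite{lyub,gasser}. There one takes the
real part of the constant term of the scattering amplitude, after removing the
one-photon exchange and the Coulomb phase. Since
$C^2=1+\pi\alpha\mu/p+O(\alpha^2)$, that term is
$\mathcal A+2\pi i\alpha\mu\mathcal A^2+O(\alpha^2)$. As
$\mathrm{Im}\,\mathcal A$ vanishes in the isospin limit, the two definitions
agree to first order in isospin breaking, which is the accuracy of
Eq.~(\ref{nlo}).

\section{The strong energy-level shift}

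The levels are the roots of $B[g]=1/a(E)$. In terms of
$t=\nu^{-2}=-p^2/\beta^2$, Eq.~(\ref{kin}) gives, to relative order $\alpha^2$,
\begin{equation}\label{Wt}
W=-\frac{\mu\alpha^2}{2}\,t+\frac{3-\xi}{8}\,\mu\alpha^4t^2,\qquad
\beta=\alpha\mu\Big(1-\frac{1-\xi}{2}\,\alpha^2t\Big).
\end{equation}

First let $\chi=0$ and $\nu=n-d$. The reflection formula for $\psi$ turns
Eq.~(\ref{Bg}) into
\[
\frac{B[g]}{2\beta}=\pi\cot\pi d-\psi(\nu)-\gamma-\frac1{2\nu}
+\ln\frac\nu\alpha+O(\alpha^2).
\]
We pass to the variable $w=n^3(t-t_n)/2$, where $t_n=n^{-2}$ is the position of
the pole. Then
\begin{equation}\label{dw}
\frac1d=\frac1w+\frac3{2n}-\frac{w}{4n^2}+O(w^2),
\end{equation}
and $B[g]/(2\beta)=1/w+L_n-N_nw+\dots$, with
\begin{equation}\label{LN}
L_n=\ln\frac n\alpha+\frac1n-\psi(n)-\gamma,\qquad
N_n=\frac{\pi^2}{3}-\psi'(n)+\frac1n+\frac3{4n^2}.
\end{equation}
In particular, $L_1=1-\ln\alpha$ and $N_1=\pi^2/6+7/4$.

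The vacuum polarization changes $t_n$ and the Laurent coefficients by amounts
of order $\alpha$. These depend on the energy only through $m_e/\beta$, which
affects the shift at relative order $\alpha^3$. Measuring $w$ from the
displaced pole, and putting $y=2\beta a$, we write the level equation as
\begin{equation}\label{laurent}
\frac1y=\frac{Z_n}{w}+L_n+\frac\alpha\pi X_n-N_nw+O(\alpha^2,\alpha w,w^2).
\end{equation}
This defines $X_n$ as a Laurent coefficient of Eq.~(\ref{Bg}). To identify
$Z_n$, use $\partial B[g]/\partial p^2=\int g^2dr$. Near the pole
$g\simeq B[g]\,v_n/v_n'(0)$, where $v_n$ is the normalized regular
eigenfunction, so $Z_n=n^3v_n'(0)^2/(4\beta^3)$. This is the factor by which
the vacuum polarization changes the non-relativistic $|\Psi_{ns}(0)|^2$.

Inverting Eq.~(\ref{laurent}), we have
\begin{equation}\label{w}
w=Z_ny\left[1+\Big(L_n+\frac\alpha\pi X_n\Big)y+(L_n^2-N_n)y^2
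+O(\alpha^3)\right].
\end{equation}

It remains to find $a_{\rm em}$. Write
$2\alpha\mu a_{\rm em}=\zeta\alpha^2+O(\alpha^3)$. For $\chi=0$,
Eqs.~(\ref{Wt}) and (\ref{w}) give the $O(\alpha^4)$ electromagnetic energy
$\mu\alpha^4[(3-\xi)/(8n^4)-\zeta/n^3]$. It must equal the expectation value of
the three Breit terms in Eq.~(\ref{ham}),
\[
\mu\alpha^4\left[(1-3\xi)\Big(\frac3{8n^4}-\frac1{n^3}\Big)
+\xi\Big(\frac1{n^4}-\frac2{n^3}\Big)+\frac{4\mu^2\lambda}{n^3}\right].
\]
The $n^{-4}$ terms agree identically, and the $n^{-3}$ terms require
\begin{equation}\label{zeta}
\zeta=1-\xi-\frac{\mu^2}{2m_1^2}-\frac23\,\mu^2(r_p^2+r_\pi^2).
\end{equation}

Now subtract Eq.~(\ref{w}) at $a=a_{\rm em}$ from the same equation at
$a=\mathcal A+a_{\rm em}$. The quadratic term leaves a cross term of relative
size $2\zeta\alpha^2L_n$. By Eq.~(\ref{Wt}), the conversion from $w$ to $W$
and the energy dependence of $\beta$ add the relative corrections
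$-(3-\xi)\alpha^2/(2n^2)$ and $-(1-\xi)\alpha^2/(2n^2)$. With
$z=2\alpha\mu\,\mathcal A(E_{ns})$ we obtain our main result,
\begin{equation}\label{main}
\boxed{\begin{aligned}
\epsilon_{ns}-\frac i2\Gamma_{ns}=-\frac{\mu\alpha^2}{n^3}\,Z_n\,z\,
\bigg\{1&+\Big(L_n+\frac\alpha\pi X_n\Big)z+(L_n^2-N_n)z^2\\
&+\alpha^2\Big(2\zeta L_n-\frac{2-\xi}{n^2}\Big)\bigg\}+O(\alpha^6).
\end{aligned}}
\end{equation}
Truncated at $\alpha^4$, it reproduces Eq.~(\ref{nlo}). The proton spin, the
anomalous magnetic moment and the charge radii enter only through $\zeta$.

The last term in the braces can be tested in two limiting cases that do not use
the transformation (\ref{transf}).

The first is the Klein-Gordon equation with a static point charge, for which
$\xi=0$ and $\zeta=1$. Its regular solution behaves as $r^{1-\sigma}$, with
$\sigma=\alpha^2+O(\alpha^4)$. Add a weak term $U(r)$ of very short range to
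the radial equation and let $I=\int Ur^{2-2\sigma}dr$. The normalization of the
Coulomb wave with angular momentum $-\sigma$ gives, to first order in $U$,
\[
\tan(\delta-\delta_{\rm em})/(C^2p)=I\,[1+\alpha^2(4-2\gamma-2\ln2p)].
\]
The exact ground state is $u=r^{1-\sigma}e^{-\kappa r}$, with
$\kappa\simeq\alpha\mu(1+\alpha^2/2)$ and energy
$\varepsilon\simeq\mu(1-\alpha^2/2)$. Its shift is
\[
-\frac{I}{2\int(\varepsilon+\alpha/r)u^2dr}
=-2\alpha^3\mu^2I\,[1+\alpha^2(4-2\gamma-2\ln2\alpha\mu)].
\]
Eliminating $I$ gives $-2\alpha^3\mu^2\mathcal A\,(1-2\alpha^2\ln\alpha)$. This
agrees with Eq.~(\ref{main}), including the absence of a constant term.

The second case tests the recoil. For two fermions of equal mass in the triplet
state, without annihilation, the fine structure gives $\zeta=1/3$, and
$\xi=1/4$. An energy-independent contact potential corresponds to
$\mathcal A\propto E$, which supplies a further term $-\alpha^2/(8n^2)$. Up to
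a constant, the correction is then $\alpha^2[2L_n/3-15/(8n^2)]$. This is the
known $n$-dependence of the Abelian relativistic correction to the quarkonium
$|\Psi_{ns}(0)|^2$ \cite{melnikov,beneke}.

\section{Vacuum polarization corrections}

For the ground state of pionic hydrogen, Ivanov, Korzinin and Karshenboim
\cite{ivanov} found
\begin{equation}\label{Z}
Z_1=1+2.07748\,\frac\alpha\pi+9.0209\Big(\frac\alpha\pi\Big)^2 .
\end{equation}
To obtain $X_1$ we carry the Sturmian expansion, used in Ref.~\cite{eiras} for
the first-order part of $Z_1$, one term further. With $\eta=2\kappa r$ and
$\nu=1-d$,
\[
g_0=\eta e^{-\eta/2}\sum_{j\ge0}\frac{L_j^{(1)}(\eta)}{j+d}
=\eta e^{-\eta/2}\Big[\frac1d+S_1-d\,S_2+O(d^2)\Big].
\]
Here $L_j^{(1)}$ are Laguerre polynomials, $S_k=\sum_{j\ge1}L_j^{(1)}/j^k$,
and $S_1=1/\eta-\ln\eta-\gamma$. Put
\[
\theta=\frac m{2\kappa},\qquad x=\frac1{1+\theta},\qquad \bar x=1-x,\qquad
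\ell=\ln(1+\theta).
\]
Since $\int_0^\infty\eta e^{-(1+\theta)\eta}L_j^{(1)}d\eta=(j+1)x^2\bar x^j$,
Eq.~(\ref{J}) becomes
\[
J=I_0/d^2+2I_1/d+I_3-2I_2+O(d),
\]
where
\begin{gather*}
I_0=x^2,\qquad I_1=x\bar x+x^2\ell,\qquad I_2=x^2[\ell+\mathrm{Li}_2(\bar x)],\\
I_3=\int_0^\infty e^{-\theta\eta}\Big(\eta e^{-\eta}S_1^2-\frac1\eta\Big)d\eta
=\ln\bar x+2x\ell+x^2\Big(\ell^2-2\ell+\frac{\pi^2}6\Big).
\end{gather*}
The argument $\theta=(1-d)\,m/(2\beta)$ itself depends on $d$. We re-expand,
and from now on take $\theta=m/(2\alpha\mu)$. Then
$J=j_2/d^2+j_1/d+j_0+O(d)$, with
\[
j_2=I_0,\qquad j_1=2I_1-\theta I_0',\qquad
j_0=I_3-2I_2-2\theta I_1'+\tfrac12\theta^2I_0''.
\]
By Eq.~(\ref{dw}), in the undisplaced variable $w$,
\[
J=\frac{j_2}{w^2}+\frac{j_1+3j_2}{w}+j_0+\frac32j_1+\frac74j_2+O(w).
\]

On the other hand, if the pole moves by $w_0$, the first variation of the
right-hand side of Eq.~(\ref{laurent}) is
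\[
\frac{w_0}{w^2}+\frac{\delta Z_1}{w}+\frac\alpha\pi X_1+N_1w_0+O(w).
\]
Comparing with Eq.~(\ref{Bg}), we find $w_0=\int d\rho\,j_2$ and
\begin{equation}\label{X}
\delta Z_1=\int d\rho\,k_Z,\qquad
\frac\alpha\pi X_1=\Omega(\mu)+\int d\rho\,k_X,
\end{equation}
where $k_Z=j_1+3j_2$ and $k_X=j_0+3j_1/2-\pi^2j_2/6$. Using
$\theta x'=-x\bar x$ and $\theta\ell'=\bar x$, we get
\begin{align}
k_Z={}&2x+3x^2-2x^3+2x^2\ell,\\
k_X={}&\ln\bar x+x^2[\ell^2-2\,\mathrm{Li}_2(\bar x)]
+(2x+3x^2-4x^3)\ell+x\bar x(5-3x^2).\label{kX}
\end{align}

The kernel $k_X$ can be checked independently. At small $\theta$,
Eq.~(\ref{kX}) gives $k_X=\ln\theta+25\theta^2/2+O(\theta^3)$. A linear term
must be absent, because it would come from a constant potential. The quadratic
term comes from the part $2\theta^2\int rg_0^2dr$ of $J$, in units with
$\beta=1$. Kramers' relation, with its boundary term, reads
\[
8\kappa^2\int rg_0^2\,dr=12\int g_0^2\,dr+2,
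\]
where $\kappa^2=1+2w$ and $\int g_0^2dr=w^{-2}+N_1+O(w)$. The constant term of
$\int rg_0^2dr$ is thus $25/4+3N_1/2$, and its $w^{-2}$ coefficient is $3/2$.
Subtracting $N_1w_0$ again gives $25\theta^2/2$.

For pionic hydrogen $\theta=0.57635/\sqrt{1-\tau^2}$, and Eq.~(\ref{omega})
gives $\Omega(\mu)=9.76\,\alpha/\pi$. The remaining integral can be done by
hand. Substitute $\tau=\cos(\pi s^3/2)$. In units of $\alpha/\pi$, the
integrand vanishes at $s=0$ and $1$, and at $s=0.1,\dots,0.9$ it equals
\[
0.87,\quad2.57,\quad4.46,\quad5.77,\quad5.85,\quad4.72,\quad2.97,\quad1.32,
\quad0.30 .
\]
The trapezoidal rule gives $2.88$, so that
\begin{equation}
X_1=12.6 .
\end{equation}
The same rule applied to $k_Z$ gives $2.077$, in agreement with Eq.~(\ref{Z}).
An error of $0.1$ in $X_1$ would change the shift by only three parts in $10^7$.

\section{Pion-nucleon scattering lengths}

We use the same data as Ref.~\cite{hoferichter},
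\[
\epsilon_{1s}=-7.0858(96)\ \text{eV \cite{hennebach}},\qquad
\Gamma_{1s}=0.856(27)\ \text{eV \cite{hirtl}},
\]
and accept the electromagnetic energy that was subtracted to obtain this shift.
The masses give $\mu=121.4973$ MeV and $\xi=0.11272$. With $r_p=0.841$ fm and
$r_\pi=0.659$ fm, Eq.~(\ref{zeta}) yields $\zeta=0.590$. Equation (\ref{main})
becomes
\[
1.004874\,z\,(1.000272+5.9496\,z+31.65\,z^2)=(1.09519+0.06615\,i)\times10^{-3}.
\]
Its solution is $z=(1.08260+0.06497\,i)\times10^{-3}$, that is,
\[
\mathcal A(E_{1s})=(85.212+5.114\,i)\times10^{-3}m_\pi^{-1}.
\]

The level lies at $p^2\simeq-\alpha^2\mu^2$, so that
$\mathrm{Re}\,\mathcal A(E_{1s})=a_{\pi^-p}-\alpha^2\mu^2b$. The $s$-wave range
parameter $b$ is needed only roughly, and we take
$b\simeq-0.04\,m_\pi^{-3}$ \cite{roy}. The charge-exchange length follows from
$\mathrm{Im}\,\mathcal A(E_{1s})=q(1+P^{-1})a_{\pi^0n}^2$, where $q=28.03$ MeV
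is the $\pi^0$ momentum and $P=1.546(9)$ is the Panofsky ratio
\cite{spuller}. With the usual sign convention, we obtain
\begin{equation}\label{result}
a_{\pi^-p}=85.21(11)\times10^{-3}m_\pi^{-1},\qquad
a_{\pi^0n}=-124(2)\times10^{-3}m_\pi^{-1}.
\end{equation}
The errors are experimental.

\begin{table}[ht]
\caption{Terms absent from the bracket of Eq.~(\ref{nlo}), in units of
$10^{-4}$.}\label{tab}
\begin{center}
\begin{tabular}{|l|r|}
\hline
Relativity, recoil, proton spin and hadron sizes & $2.72$\\
Vacuum polarization with rescattering & $0.63$\\
Second-order vacuum polarization \cite{ivanov} & $0.49$\\
Double rescattering & $0.37$\\
Absorption, $-L_1(\mathrm{Im}\,z)^2/\mathrm{Re}\,z$ & $-0.23$\\
Range parameter & $0.19$\\
\hline
Sum & $4.2\phantom{0}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table \ref{tab} lists the new contributions. Their sum corresponds to $2.9$ meV
and lowers $a_{\pi^-p}$ by $0.035\times10^{-3}m_\pi^{-1}$, about $0.3$ of the
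experimental error. The relativistic term is the largest. It is seven times the
double rescattering term, which is the one approximated by resumming
Eq.~(\ref{nlo}). The change in $a_{\pi^0n}$ is negligible.

Among the omitted terms, the radiative corrections should be of relative size
$\alpha^3\ln^2\alpha\simeq10^{-5}$. Products of first- and second-order
corrections are about $5\times10^{-6}$. We therefore assign a relative
truncation error of $3\times10^{-5}$, or $0.2$ meV. This is an estimate and not
a bound.

Two points matter when Eq.~(\ref{result}) is compared with other numbers.
First, the definition (\ref{def}) must be respected at this precision. For
example, the real part of $\mathcal A+2\pi i\alpha\mu\mathcal A^2$ is lower by
a further $0.035\times10^{-3}m_\pi^{-1}$. Second, our scattering lengths, like
those quoted from Ref.~\cite{hoferichter}, include virtual photons and the
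physical mass differences. Those of Ref.~\cite{kulikov} refer to a model with
electromagnetism switched off, and to earlier data. Passing to the isospin
limit requires low-energy constants \cite{lyub,gasser} and carries an
uncertainty at the percent level, which the present work does not reduce.

\section{Conclusion}

We have extended the Deser formula for pionic hydrogen from order $\alpha^4$ to
order $\alpha^5$. The relativistic two-body effects, treated numerically for
particular potentials in Ref.~\cite{kulikov}, reduce to the closed expression
$\alpha^2[2\zeta L_n-(2-\xi)/n^2]$. It holds for every $ns$ level and does not
depend on the shape of the strong interaction. The vacuum polarization
correction to rescattering in the ground state is given by the single
integral (\ref{X}).

The truncation error in the conversion of the measured shift into the threshold
amplitude falls from $4\times10^{-4}$ to an estimated $3\times10^{-5}$. The
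total error of $a_{\pi^-p}$ is still set by experiment, but the formula would
remain adequate for a measurement ten times more precise.

Equation (\ref{main}) also applies to kaonic hydrogen. With $r_K=0.56$ fm one
finds $\zeta=-1.11$. The relativistic term is then $-8\times10^{-4}$, three
times the pionic one in magnitude and opposite in sign.

\end{document}
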